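# Short proofs of Walther's theorems on reducibility and duality of A-hypergeometric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walther proved that rank-jumping $A$-hypergeometric systems have reducible monodromy, that irreducibility depends only on the parameter modulo the lattice, and that the dual of a system with generic parameter is again hypergeometric. We give short proofs of all three theorems, with no homogeneity, pointedness or Cohen–Macaulay hypothesis. The main new step is an application of the Artin–Rees lemma: a composition factor at a parameter $\beta$ persists at every parameter in $\beta+\mathbb NA$.

## 1. Introduction

Let $A=(a_{ij})$ be an integer $d\times n$ matrix of rank $d\ge1$ with distinct columns $a_1,\dots,a_n$. Put
$$\Delta_A=\operatorname{conv}(0,a_1,\dots,a_n),\qquad \operatorname{vol}(A)=\frac{d!\,\operatorname{Vol}(\Delta_A)}{[\mathbb Z^d:\mathbb ZA]}.$$
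Let $D$ be the Weyl algebra in $x_1,\dots,x_n$ over $\mathbb C$, and let $T=\mathbb C[\partial_1,\dots,\partial_n]$. The toric ideal $I\subset T$ is generated by the binomials $\partial^{l_+}-\partial^{l_-}$, where $l\in\mathbb Z^n$ satisfies $Al=0$ and has positive and negative parts $l_\pm$. The ring $S=T/I\cong\mathbb C[\mathbb NA]$ is a domain of dimension $d$.

Put $E_i=\sum_j a_{ij}x_j\partial_j$ and $E=(E_1,\dots,E_d)$. Let $K=\mathbb C(x)$, and let $R=K\otimes_{\mathbb C[x]}D$ be the ring of differential operators with rational coefficients. For $\beta\in\mathbb C^d$ set
$$M_\beta=D/D(I,E-\beta),\qquad V_\beta=R/R(I,E-\beta).$$
The *rank* of $M_\beta$ is $\dim_KV_\beta$. The parameter $\beta$ is *rank-jumping* if this exceeds $\operatorname{vol}(A)$. The system has *irreducible monodromy* if $V_\beta$ is a simple $R$-module.

**Theorem 1.** Every composition factor of the $R$-module $V_\beta$ has $K$-dimension at most $\operatorname{vol}(A)$. In particular, if $\beta$ is rank-jumping, then $V_\beta$ is not simple.

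**Theorem 2.** If $V_\beta$ is simple, then $V_{\beta'}\cong V_\beta$ for every $\beta'\in\beta+\mathbb ZA$. In particular, all these modules are simple.

The holonomic dual $\mathbb DM$ is $\operatorname{Ext}^n_D(M,D)$, made into a left module by the transposition $x\mapsto x$, $\partial\mapsto-\partial$. Write $M^\vee$ for the twist of $M$ by the coordinate change $x\mapsto-x$. A statement holds *for general $\beta$* if it holds outside finitely many affine hyperplanes defined over $\mathbb Q$.

**Theorem 3.** There is $\kappa\in\mathbb Z^d$ such that $(\mathbb DM_\beta)^\vee\cong M_{-\beta-\kappa}$ for general $\beta$.

The twist also occurs in Walther's result. It can be omitted when $I$ is homogeneous in the usual sense, since the coordinate change then preserves both $I$ and $E$.

### Previous work

The second assertion of Theorem 1, Theorem 2 and Theorem 3 are the main results of Walther [Wal], where $A$ is pointed and $\mathbb ZA=\mathbb Z^d$. They are Theorems 3.3, 3.13 and 4.8 of his preprint. Theorem 3 is the generic case of a conjecture of Takayama. We do not revisit Walther's counterexample for special parameters, or his refinements for normal and Gorenstein $S$.

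His proofs rest on the Euler–Koszul homology of Matusevich, Miller and Walther [MMW] and on Hochster's theorem that the normalization of $S$ is Cohen–Macaulay. For reducibility he also uses an analysis of annihilator ideals, an induction over faces and a study of iterated pyramids. For duality he uses a spectral sequence, local duality and the description of the canonical module of a normal semigroup ring.

Gelfand, Kapranov and Zelevinsky [GKZ2] had proved irreducibility for nonresonant parameters in the homogeneous case. The following results came later.

- Beukers [Beu] gave an elementary proof of that theorem and a converse. He assumes that $A$ is homogeneous and, for the converse, that $S$ is Cohen–Macaulay and $A$ is not a pyramid.
- Saito [Sai] showed that the $D$-module $M_\beta$ itself is simple exactly for nonresonant $\beta$.
- Schulze and Walther [SW] characterized the simplicity of $V_\beta$ for all $A$, pointed or not. Their criterion implies Walther's reducibility theorems, but their proofs of both directions invoke Theorem 2.
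- Steiner [Ste] proved Takayama's conjecture for all $\beta$ when $A$ is normal and homogeneous.

To my knowledge, Walther's arguments have remained the simplest proofs for arbitrary $A$.

### What is new

The contribution is the proofs. Lemma 5(a), on the persistence of composition factors, takes a few lines. It gives Theorem 1 immediately, including the bound on all composition factors, which I have not seen stated before. Theorem 2 then follows by applying that bound to $A$ with one column deleted. These two proofs use no homological algebra, normalization, induction over faces or series solutions.

The proof of Theorem 3 uses generic freeness and the long exact sequence of Ext. It needs no spectral sequence, no normalization and no Cohen–Macaulay theory.

No theorem about hypergeometric systems is assumed, not even the formula for the generic rank.

Several ideas are borrowed. Treating $\beta$ as a variable, and the Euler action in Section 5, come from [MMW]. Shifting parameters by multiplication by $\partial_j$ is classical; see [Dwo]. The plan of moving up to a generic parameter and then down is Walther's, and the special role of apexes appears in [Wal] and [Beu]. Lemma 5(a) is analogous to the Brauer–Nesbitt comparison of the reductions of two lattices in a representation.

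### Standard tools

Besides basic algebra, such as Nakayama's lemma, the Nullstellensatz and Hilbert polynomials, we use three facts.

**(F1) Degree of a toric variety** ([Kho]; [Stu, Theorem 4.16]). As $k\to\infty$,
$$\#\{Au: u\in\mathbb N^n,\ |u|\le k\}=\operatorname{vol}(A)\,k^d/d!+O(k^{d-1}).$$

**(F2) Artin–Rees** ([Eis, Lemma 5.1]). Let $Q\subseteq P$ be finitely generated modules over a commutative Noetherian ring, and let $\mathfrak m$ be an ideal. Then $Q\cap\mathfrak m^kP\subseteq\mathfrak mQ$ for some $k$.

**(F3) Generic freeness** ([Eis, Theorem 14.4]; used only for Theorem 3). Let $G$ be a finitely generated graded module over a standard graded polynomial ring over a Noetherian domain $\Lambda$. Then there is $0\ne g\in\Lambda$ such that every graded piece of $G[1/g]$ is free over $\Lambda[1/g]$.

## 2. The family of all systems

For $u\in\mathbb N^n$ we have
$$\partial^uE=(E+Au)\,\partial^u.\tag{1}$$
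Hence right multiplication by $E_i$ preserves $RI$. It defines an $R$-linear endomorphism $s_i$ of
$$P=R/RI=K\otimes_{\mathbb C}S.$$
The $s_i$ commute, so $P$ is a module over the polynomial ring $K[s]=K[s_1,\dots,s_d]$. With $\mathfrak m_\beta=(s_1-\beta_1,\dots,s_d-\beta_d)$ we have
$$V_\beta=P/\mathfrak m_\beta P.$$

The next lemma is known [GKZ1, Ado, SST, MMW], and [BGM] gives an elementary proof of the finiteness. We include a proof to be self-contained.

**Lemma 4.** The $K[s]$-module $P$ is finitely generated of rank $\operatorname{vol}(A)$. For every $\beta$ we have $\operatorname{vol}(A)\le\dim_KV_\beta<\infty$, and some $\gamma\in\beta+\mathbb NA$ has $\dim_KV_\gamma=\operatorname{vol}(A)$.

*Proof.* View $P=K\otimes_{\mathbb C} S$ as a commutative $K$-algebra generated by the classes $\xi_j$ of the $\partial_j$. Let $P_k$ be the $K$-span of the $\xi^u$ with $|u|\le k$. By (1), $s_iP_k\subseteq P_{k+1}$, and $s_i$ acts on $\operatorname{gr}P$ as multiplication by $e_i=\sum_ja_{ij}x_j\xi_j$.

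We claim that $\operatorname{gr}P/(e_1,\dots,e_d)$ is finite-dimensional. By the Nullstellensatz, it suffices to show that any point $z\in\overline K^{\,n}$ of this algebra is zero. Let $J=\{j:z_j\neq0\}$. Fix an index $h$, and let a prime denote the extension of $\partial/\partial x_h$ to $\overline K$.

Suppose $l\in\mathbb Z^J$ and $Al=0$. The top-degree form of $\xi^{l_+}-\xi^{l_-}$ vanishes at $z$, but neither monomial does. So $|l_+|=|l_-|$ and $z^l=1$, which gives
$$\sum_{j\in J}l_j=0,\qquad \sum_{j\in J}l_j\,z_j'/z_j=0.$$
By linearity these identities hold for all $l\in\overline K^{\,J}$ with $Al=0$. Since the $e_i$ vanish at $z$, we may take $l_j=x_jz_j$. Thus $\sum_j x_jz_j=0$ and $\sum_j x_jz_j'=0$. Differentiating the first equation and subtracting the second gives $z_h=0$. This proves the claim.

By the claim and graded Nakayama, $\bigoplus_{k\ge0}P_kt^k$ is a finitely generated graded module over the polynomial ring $K[t,ts_1,\dots,ts_d]$. If its rank is $r$, then $\dim_KP_k=rk^d/d!+O(k^{d-1})$. So $r=\operatorname{vol}(A)$ by (F1). Inverting $t$ turns this module into $P[t^{\pm1}]$. Hence $P$ is finitely generated of rank $r$ over $K[s]$.

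A presentation matrix of $P$ now shows that all fibres have dimension at least $r$, with equality off the zeros of some nonzero $g\in K[s]$. As $A$ has rank $d$, the polynomial $u\mapsto g(\beta+Au)$ is nonzero. It therefore does not vanish on all of $\mathbb N^n$. ∎

## 3. Composition factors persist

Write $\mathbf 1$ for the class of $1$ in $V_\gamma$.

**Lemma 5.** Let $u\in\mathbb N^n$ and $\gamma=\beta+Au$.

(a) Every composition factor of $V_\beta$ is a composition factor of $V_\gamma$.

(b) If $\partial^u\mathbf 1$ generates the $R$-module $V_\gamma$, then $V_\beta\cong V_\gamma$.

*Proof.* Put $\mathfrak m=\mathfrak m_\gamma$. Right multiplication by $\partial^u$ is an $R$-linear map $\rho:P\to P$. It is injective because $S$ is a domain. By (1), $(s-\gamma)\rho=\rho\,(s-\beta)$. So $Q=\rho(P)$ is stable under $R$ and $s$, and
$$Q/\mathfrak mQ\cong V_\beta$$
as $R$-modules.

(a) By Artin–Rees, $Q\cap\mathfrak m^kP\subseteq\mathfrak mQ$ for some $k$. Thus $V_\beta$ is a quotient of the $R$-submodule $Q/(Q\cap\mathfrak m^kP)$ of $P/\mathfrak m^kP$. The latter is filtered by $R$-submodules with quotients $\mathfrak m^iP/\mathfrak m^{i+1}P$. The monomials of degree $i$ in $s-\gamma$ are $R$-linear, and they map a finite direct sum of copies of $V_\gamma$ onto $\mathfrak m^iP/\mathfrak m^{i+1}P$. Now apply the Jordan–Hölder theorem.

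(b) The hypothesis says that $Q+\mathfrak mP=P$. By Nakayama, $Q_{\mathfrak m}=P_{\mathfrak m}$. So the natural $R$-linear map $Q/\mathfrak mQ\to P/\mathfrak mP$ is bijective. ∎

**Proof of Theorem 1.** By Lemma 4, choose $\gamma\in\beta+\mathbb NA$ with $\dim_KV_\gamma=\operatorname{vol}(A)$. By Lemma 5(a), every composition factor of $V_\beta$ occurs in $V_\gamma$. ∎

## 4. Invariance modulo the lattice

Call $a_j$ an *apex* if it is not in the linear span of the other columns. Equivalently, $l_j=0$ whenever $Al=0$.

**Lemma 6.** If $V_\gamma$ is simple, then $V_{\gamma-a_j}\cong V_\gamma$ for every $j$.

*Proof.* If $a_j$ is an apex, then $x_j$ commutes with the generators of $I$, and $(E-\gamma)x_j=x_j(E-\gamma+a_j)$. So right multiplication by the unit $x_j$ of $R$ gives the isomorphism.

Now assume that $a_j$ is not an apex. By simplicity and Lemma 5(b), it suffices to show that $\partial_j\mathbf 1\neq0$. Suppose that $\partial_j\mathbf 1=0$.

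The point $a_j$ is a rational convex combination of the vertices of $\Delta_A$. So $ka_j=Aw$ for some $k\ge1$ and some $w\in\mathbb N^n$ supported on the nonzero vertices. No apex occurs in $w$, since apexes occur in no relation. We have $\partial^w\mathbf 1=\partial_j^k\mathbf 1=0$. Applying the factors of $\partial^w$ one at a time, we find an element $m=\partial^v\mathbf 1\ne0$ and a nonzero vertex $a_i$, not an apex, with $\partial_im=0$.

Let $A'$ be $A$ without the column $a_i$. It still has rank $d$. Since the columns are distinct, $\Delta_{A'}\subsetneq\Delta_A$. Also $\mathbb ZA'\subseteq\mathbb ZA$. Hence $\operatorname{vol}(A')<\operatorname{vol}(A)$.

Let $K',R',V'$ be the objects attached to $A'$, in the variables other than $x_i$. The element $m$ is killed by $I$, by $E-(\gamma-Av)$ and by $\partial_i$. So $R'm$ is a nonzero quotient of $V'_{\gamma-Av}$. By Theorem 1 for $A'$, it contains a simple $R'$-submodule $N$ with $\dim_{K'}N\le\operatorname{vol}(A')$.

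The operator $\partial_i$ commutes with $R'$, so it kills $N$. By the Leibniz rule, the $K$-span $KN$ is therefore a nonzero $R$-submodule of $V_\gamma$. But
$$\dim_KKN\le\operatorname{vol}(A')<\operatorname{vol}(A)\le\dim_KV_\gamma,$$
which contradicts simplicity. ∎

**Proof of Theorem 2.** Write $\beta'-\beta=Al$ with $l\in\mathbb Z^n$, so that $\beta+Al_+=\beta'+Al_-$. Lemma 4, applied to this point, gives
$$\gamma\in(\beta+\mathbb NA)\cap(\beta'+\mathbb NA)\quad\text{with}\quad\dim_KV_\gamma=\operatorname{vol}(A)\le\dim_KV_\beta.$$
By Lemma 5(a), the simple module $V_\beta$ is a composition factor of $V_\gamma$. Comparing dimensions gives $V_\gamma\cong V_\beta$. Repeated use of Lemma 6 gives $V_{\beta'}\cong V_\gamma$. ∎

## 5. Duality

We dualize the whole family and then specialize one parameter at a time.

Grade $T$ by $\deg\partial_j=a_j\in\mathbb Z^d$, and put $\Lambda=\mathbb C[s]$. For a graded $T$-module $Q$, let $\Phi(Q)=D\otimes_TQ$ with the $D$-linear $\Lambda$-action
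$$s(p\otimes q)=p\,(E+\deg q)\otimes q\qquad(q\text{ homogeneous}).$$
This is well defined by (1). The functor $\Phi$ is exact, because $D$ is free over $T$.

Put $\mathcal P=\Phi(S)=D/DI$, so that $M_\beta=\mathcal P/(s-\beta)\mathcal P$. If $q$ is homogeneous with annihilator $I$, then
$$\Phi(Sq)\text{ is }\mathcal P\text{ with }s\text{ acting as }s+\deg q.\tag{2}$$
A subscript $(\beta)$ denotes localization at the maximal ideal $(s-\beta)$ of $\Lambda$.

**Lemma 7.** (a) If $Q$ is a finitely generated graded torsion $S$-module, then $\Phi(Q)_{(\beta)}=0$ for general $\beta$.

(b) The module $\mathcal P_{(\beta)}$ is free over $\Lambda_{(\beta)}$ for general $\beta$.

*Proof.* (a) A graded prime filtration reduces us to $Q=Tq\cong T/\mathfrak p$, where $q$ is homogeneous and $\mathfrak p\supsetneq I$ is a graded prime. Then $\dim T/\mathfrak p<d$. In a graded domain, nonzero homogeneous elements with linearly independent degrees are algebraically independent. So some nonzero integral linear form $\ell$ vanishes on all $a_j$ with $\partial_j\notin\mathfrak p$. Then $\ell(E)\in D\mathfrak p$. Hence $\ell(s)-\ell(\deg q)$ kills $1\otimes q$, and therefore all of $\Phi(Q)$.

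(b) Filter $\mathcal P$ by the $\Lambda$-spans of the classes of the $x^u\partial^v$ with $|u|+|v|\le k$. The associated graded module is cyclic over a polynomial ring over $\Lambda$. By (F3), $\mathcal P[1/g]$ is free over $\Lambda[1/g]$ for some $g\ne0$.

By (2), $\Phi(S\partial^u)_{(\beta)}$ is free whenever $g(\beta-Au)\ne0$. As $u$ ranges over $\mathbb N^n$, these Zariski open sets cover $\mathbb C^d$, so finitely many of them do. For those finitely many $u$, part (a) applied to $S/S\partial^u$ gives $\Phi(S\partial^u)_{(\beta)}=\mathcal P_{(\beta)}$ for general $\beta$. ∎

**Proof of Theorem 3.** Let $\sigma$ be the anti-automorphism of $D$ with $\sigma(x_j)=-x_j$ and $\sigma(\partial_j)=\partial_j$. Then $\sigma(E)=-E-\varepsilon$, where $\varepsilon=\sum_ja_j$. Let $Y^k(N)$ be $\operatorname{Ext}^k_D(N,D)$, made into a left module by $\sigma$. Thus $(\mathbb DM_\beta)^\vee=Y^n(M_\beta)$. A $D$-linear $\Lambda$-action on $N$ induces one on $Y^k(N)$.

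*Step 1: the dual of the family.* Let $L$ be a finitely generated graded free $T$-module with dual $L^*$. There is a natural isomorphism
$$\Phi(L^*)\to Y^0(\Phi(L)),\qquad p\otimes\lambda\mapsto\big[1\otimes e\mapsto\lambda(e)\sigma(p)\big].$$
It carries the action of $-s-\varepsilon$ to that of $s$. Indeed, for $L=Te$ we have $(-s-\varepsilon)(1\otimes e^*)=(-E-\varepsilon+\deg e)\otimes e^*$. This goes to the map $1\otimes e\mapsto E+\deg e$, which is $e^*\circ s$.

Apply this to a graded free resolution of $S$. With $W^k=\operatorname{Ext}^k_T(S,T)$, we obtain
$$Y^k(\mathcal P)\cong\Phi(W^k),$$
where $s$ on the left corresponds to $-s-\varepsilon$ on the right.

The $W^k$ are finitely generated graded $S$-modules, and they vanish for $k>n$. The localization of $T$ at the prime $I$ is a regular local ring of dimension $c=n-d$, whose residue field is the fraction field of $S$. Hence $W^c$ has rank one over $S$, and the other $W^k$ are torsion.

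Choose a homogeneous non-torsion element $w\in W^c$, and put $\kappa=\varepsilon+\deg w$. Then $W^c/Sw$ is torsion. By Lemma 7(a) and (2), for general $\beta$,
$$Y^k(\mathcal P)_{(\beta)}=0\quad(k>c),\qquad Y^c(\mathcal P)/(s-\beta)Y^c(\mathcal P)\cong M_{-\beta-\kappa}.\tag{3}$$

*Step 2: specialization.* Fix $\beta$ satisfying (3) and Lemma 7(b). Put
$$z_i=s_i-\beta_i,\qquad\mathcal P_i=\mathcal P/(z_1,\dots,z_i)\mathcal P,\qquad X_i^k=Y^k(\mathcal P_i)_{(\beta)}.$$
Let $Z$ be the kernel of $z_i$ on $\mathcal P_{i-1}$. Freeness gives $Z_{(\beta)}=0$. Since $D$ is Noetherian, $Z$ is finitely generated over $D$. So it is killed by a single $b\in\Lambda$ with $b(\beta)\neq0$, and hence $Y^k(Z)_{(\beta)}=0$ for all $k$.

It follows that $Y^k(\mathcal P_{i-1}/Z)_{(\beta)}=X^k_{i-1}$. The short exact sequence
$$0\to\mathcal P_{i-1}/Z\xrightarrow{z_i}\mathcal P_{i-1}\to\mathcal P_i\to0$$
therefore gives exact sequences
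$$X_{i-1}^{k-1}\xrightarrow{z_i}X_{i-1}^{k-1}\to X_i^k\to X_{i-1}^k.$$
Starting from (3), induction on $i$ shows that
$$X_i^k=0\quad(k>c+i),\qquad X_i^{c+i}\cong X_0^c/(z_1,\dots,z_i)X_0^c.$$

Take $i=d$, so that $\mathcal P_d=M_\beta$ and $c+d=n$. Localization at $\beta$ does not change a module killed by all the $z_i$. Thus (3) gives $Y^n(M_\beta)\cong M_{-\beta-\kappa}$. ∎
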